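# Twisted modules over lattice vertex superalgebras: semisimplicity by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roitman proved that the category $\mathcal O$ of twisted modules over a lattice vertex superalgebra is semisimple with finitely many simple objects. We give a short proof that needs no exponential formula for twisted vertex operators and no cocycle computation. The lattice acts on the set of Heisenberg submodules of any twisted module, and the theorem follows by Maschke averaging and a length count. We also show that every weak twisted module belongs to $\mathcal O$.

## 1. Introduction

Let $L$ be a non-degenerate integral lattice, possibly odd or indefinite. Let $V=V_L$ be its vertex superalgebra, and put $\mathfrak h=\mathbb C\otimes L\subset V$. Let $\sigma$ be an isometry of $L$ of finite order $p$. Let $g$ be any automorphism of $V$ extending $\sigma$; it may have infinite order.

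The category $\mathcal O_g$ consists of the $g$-twisted $V$-modules that are direct sums of Fock modules for the twisted Heisenberg algebra. This is the category of [R, §3.8], where the condition is written $M\cong M(1)\otimes\Omega$ with the zero modes diagonalizable on $\Omega$.

Write $\bar\alpha=\frac1p\sum_{i=0}^{p-1}\sigma^i\alpha$ for the orthogonal projection of $\alpha\in L$ to the fixed space $\mathfrak h^\sigma$, and $\bar L$ for the image of $L$. Put
$$
\Gamma=L/(1-\sigma)L,\qquad T=\ker(\Gamma\to\bar L),\qquad d=[(L^\sigma)^*:\bar L],
$$
where the dual lattice is taken in $\mathfrak h^\sigma$. The group $T$ is finite because $\Gamma$ and $\bar L$ have the same rank. The index $d$ is finite because $L^\sigma$ is non-degenerate and $L^\sigma\subset\bar L\subset(L^\sigma)^*$.

**Theorem 1.** *Every module in $\mathcal O_g$ is a direct sum of simple modules. There are at most $d\,|T|$ isomorphism classes of simple modules in $\mathcal O_g$.*

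This is the main theorem of [R] in its full generality, with an explicit bound added. The next result, which is not used to prove Theorem 1, removes its hypothesis on the modules.

**Theorem 2.** *Every weak $g$-twisted $V$-module belongs to $\mathcal O_g$.*

### Previous work

For even lattices, Dong classified the simple modules when $g=1$ [D1] and when $\sigma=-1$ [D2]. Dong, Li and Mason proved that all weak untwisted modules are completely reducible [DLM, Theorem 3.16]. Twisted modules for general $\sigma$ were constructed by Lepowsky [Le] and by Dong and Lepowsky [DL].

The general semisimplicity and finiteness theorem is due to Roitman [R] and, independently, to Bakalov, Kac and Todorov. The shortest treatment I know is that of Bakalov and Kac [BK], written for lifts with $ge^\alpha=\pm e^{\sigma\alpha}$. It remains the basis of later work such as [BEKT].

Both [R] and [BK] take the following steps.

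1. Factor $Y(e^\alpha,z)$ into exponentials of Heisenberg modes, powers of $z$, and an operator $U_\alpha$.
2. Compute the product of two such fields, and extract a 2-cocycle for the $U_\alpha$.
3. Translate the twisting condition into further relations.
4. Work out the representation theory of the resulting graded algebra [R] or group [BK], and transfer it to $V$.

### What is new

The proof below uses none of these steps. It rests on one observation: the rule $W\mapsto V_\alpha W$ is an action of $\Gamma$ on the set of Heisenberg submodules of a twisted module. Since the action is on subspaces, scalar factors are invisible, and there is no cocycle to compute. Section 2 recalls the definitions, and the whole proof of Theorem 1 is in Sections 3 and 4.

The computations in [R, BK] also serve to construct the modules explicitly. That construction is not part of Theorem 1, and we neither use nor reprove it. To my knowledge, Theorem 2 has not appeared before in this generality.

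Several ideas are borrowed. The action on submodules and the averaging are modelled on Clifford theory for strongly graded rings [Da]. The untwisted case of Lemma 3 is standard [LL, §4.5]. Comparing leading terms in the differential equation (5) goes back to [D1] and [DLM, Lemma 3.15].

## 2. Definitions and standard formulas

### The algebra

We use the following properties of $V$, which are part of its construction [K, §5.4]. It is $L$-graded, $V=\bigoplus_{\alpha\in L}V_\alpha$. The space $V_\alpha$ is generated by a vector $e^\alpha$ under the modes of $\mathfrak h$, and $e^0=\mathbf 1$. For $h,h'\in\mathfrak h$ and $n\ge0$,
$$
h_{(n)}h'=\delta_{n,1}(h|h')\mathbf 1,\qquad h_{(n)}e^\alpha=\delta_{n,0}(h|\alpha)e^\alpha,\qquad De^\alpha=\alpha_{(-1)}e^\alpha,
$$
where $D$ is the translation operator. Finally, the coefficient of $x^{(\alpha|\beta)}$ in $Y(e^\alpha,x)e^\beta$ is a nonzero multiple of $e^{\alpha+\beta}$.

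We have $ge^\alpha=\varphi(\alpha)e^{\sigma\alpha}$ with $\varphi(\alpha)\in\mathbb C^\times$. Thus $gV_\alpha=V_{\sigma\alpha}$, and $g^p$ is a nonzero scalar on each $V_\alpha$. In particular $g$ is diagonalizable. Let $V^{[m]}$ be its eigenspace with eigenvalue $e^{2\pi im}$, for $m\in\mathbb C$, and let $a^{[m]}$ be the component of $a$ in $V^{[m]}$.

### Twisted modules

A *weak $g$-twisted module*, or simply a *module*, is a vector space $M$ with fields $Y(a,z)=\sum_n a(n)z^{-n-1}$ depending linearly on $a\in V$, such that $Y(\mathbf 1,z)=\mathrm{id}$. For $a\in V^{[m]}$ the sum runs over $n\in m+\mathbb Z$, and each $w\in M$ is killed by $a(n)$ when $\operatorname{Re}n\gg0$. The fields satisfy the twisted Borcherds identity
$$
\begin{aligned}
\operatorname{Res}_y\,y^m\Big(Y(a,y)Y(b,z)\,\iota_{y,z}(y-z)^n&-(-1)^{|a||b|}Y(b,z)Y(a,y)\,\iota_{z,y}(y-z)^n\Big)\\
&=\sum_{j\ge0}\binom mj z^{m-j}\,Y(a_{(n+j)}b,z).
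\end{aligned}\tag{1}
$$
Here $n\in\mathbb Z$, the vectors $a\in V^{[m]}$ and $b\in V$ have parities $|a|$ and $|b|$, and $\iota_{y,z}$ expands in nonnegative powers of $z$. This is the definition of [Li, R], with their binomial formula for products of twisted fields inverted. No grading on $M$ is assumed.

We recall the usual consequences of (1). Choose $N\ge0$ with $a_{(n)}b=0$ for $n\ge N$. Taking $n=N$ gives locality:
$$
\Phi(y,z):=(y-z)^NY(a,y)Y(b,z)w=\pm(y-z)^NY(b,z)Y(a,y)w. \tag{2}
$$
Hence $\Phi$ lies in a finite sum of spaces $y^rz^sM[[y,z]]$, with $r,s\in\mathbb C$.

For $n=N-1-k$ with $k\ge0$, the left side of (1), applied to $w$, is $\frac1{k!}\partial_y^k(y^m\Phi)|_{y=z}$. Multiplying by $x^k$, summing over $k$ and cancelling $(z+x)^m$ gives
$$
\Phi(z+x,z)=x^N\,Y(Y(a,x)b,z)w. \tag{3}
$$
Powers of $z+x$ are expanded in nonnegative powers of $x$. By bilinearity, (3) and the stated form of $\Phi$ hold for *all* $a,b\in V$, with $N$ large and independent of $w$. See also [BEKT, §2.2].

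Write $X_\alpha(z)=Y(e^\alpha,z)$. Taking $n=0$ in (1) gives
$$
[h(m),h'(n)]=m\,\delta_{m+n,0}\,(h^{[m]}|h'),\qquad [h(m),X_\alpha(z)]=(h^{[m]}|\alpha)\,z^mX_\alpha(z). \tag{4}
$$
Equation (3) with $b=\mathbf 1$ gives $Y(Da,z)=\partial_zY(a,z)$. Now take $n=-1$, $a=\alpha^{[m]}$ and $b=e^\alpha$ in (1), multiply by $z^{1-m}$, and sum over $m\in\frac1p\mathbb Z\cap[0,1)$. This gives
$$
z\,\partial_zX_\alpha(z)=\sum_{n<0}z^{-n}\alpha(n)X_\alpha(z)+\sum_{n\ge0}z^{-n}X_\alpha(z)\alpha(n)-c_\alpha X_\alpha(z), \tag{5}
$$
where $c_\alpha=\sum_m m(\alpha^{[m]}|\alpha)$. We need only that $c_\alpha$ is a scalar and vanishes for $\alpha\in L^\sigma$.

### Fock modules

By (4), the modes $h(n)$, $n\in\frac1p\mathbb Z$, make $M$ a module over the twisted Heisenberg algebra $\hat{\mathfrak h}$. A *vacuum vector* is a vector killed by all $h(n)$ with $n>0$. For $\xi\in\mathfrak h^\sigma$, the *weight space* $M_\xi$ is the subspace on which $h(0)=(h|\xi)$ for all $h\in\mathfrak h^\sigma$. A nonzero vacuum vector of weight $\xi$ generates the irreducible *Fock module* $F_\xi$.

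For $h\in\mathfrak h^\sigma$ and $a\in V_\alpha$, identity (1) gives $[h(0),a(n)]=(h|\alpha)a(n)$. Therefore
$$
a(n)M_\xi\subset M_{\xi+\bar\alpha}\qquad(a\in V_\alpha). \tag{6}
$$

## 3. The lattice acts on Heisenberg submodules

Let $M$ be a module. For subspaces $A\subset V$ and $W\subset M$, let $AW$ be the span of all $a(n)w$ with $a\in A$ and $w\in W$. Define $AB\subset V$ in the same way for subspaces $A,B\subset V$. In this notation a vector stands for its span. The subspaces need not be $g$-stable.

**Lemma 3.** $A(BW)=(AB)W$.

*Proof.* We show that both sides have the same annihilator in $M^*$. Fix $f\in M^*$, $a\in A$, $b\in B$ and $w\in W$. It suffices to prove
$$
f\big(Y(a,y)Y(b,z)w\big)=0\iff f(\Phi)=0\iff f\big(Y(Y(a,x)b,z)w\big)=0 .
$$
The first equivalence holds because the exponents of $z$ are bounded below, so multiplication by $(y-z)^N$ is injective.

For the second we use (3). The substitution $y=z+x$ preserves total degree. The part of $f(\Phi)$ of total degree $q$ is a finite sum $\sum_r k_r\,y^rz^{q-r}$, and it becomes $z^q\sum_r k_r(1+x/z)^r$. The series $(1+t)^r$, $r\in\mathbb C$, are linearly independent, being eigenvectors of $(1+t)\frac d{dt}$ with distinct eigenvalues. So $f(\Phi)$ vanishes if and only if its image does. ∎

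**Lemma 4.** *For an $\hat{\mathfrak h}$-submodule $W\subset M$, put $W^\alpha=V_\alpha W$. This defines an inclusion-preserving action of $\Gamma$ on the set of $\hat{\mathfrak h}$-submodules of $M$. Its fixed points are the $V$-submodules. Moreover, $X_\alpha(z)u\neq0$ for all $\alpha\in L$ and all nonzero $u\in M$.*

*Proof.* First let $W$ be any subspace. Since $V_\alpha=\mathbb Ce^\alpha+\mathfrak he^\alpha+\mathfrak h(\mathfrak he^\alpha)+\cdots$, Lemma 3 shows that
$$
V_\alpha W\ \text{ is the $\hat{\mathfrak h}$-submodule generated by }\ e^\alpha W. \tag{7}
$$
The $\hat{\mathfrak h}$-submodule $V_\alpha(V_\beta W)=(V_\alpha V_\beta)W$ contains $e^{\alpha+\beta}W$ and is contained in $V_{\alpha+\beta}W$. By (7),
$$
V_\alpha(V_\beta W)=V_{\alpha+\beta}W .
$$
In particular $u\in V_{-\alpha}(V_\alpha u)$. So $u\ne0$ implies $V_\alpha u\neq0$, and then $X_\alpha(z)u\neq0$ by (7).

If $W$ is an $\hat{\mathfrak h}$-submodule, (7) gives $W^0=W$. Thus $L$ acts on these submodules, and the action preserves inclusion. The twisting condition says that $(ga)(n)=e^{2\pi in}a(n)$ for all $a$ and $n$. Hence
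$$
W^{\sigma\alpha}=(gV_\alpha)W=V_\alpha W=W^\alpha,
$$
and the action factors through $\Gamma$.

Finally, $W$ is a $V$-submodule exactly when $W^\gamma\subset W$ for all $\gamma$. Using $-\gamma$ as well, this is equivalent to $W^\gamma=W$ for all $\gamma$. ∎

Each $\gamma\in\Gamma$ thus acts as an automorphism of the partially ordered set of $\hat{\mathfrak h}$-submodules. It therefore preserves sums, intersections and irreducibility.

## 4. Proof of Theorem 1

**Semisimplicity.** Let $M\in\mathcal O_g$, and let $U\subset M$ be a $V$-submodule. Since $M$ is a direct sum of Fock modules, so is $U$, and $M=U\oplus C$ for some $\hat{\mathfrak h}$-submodule $C$. By Lemma 4, $M=U\oplus C^\gamma$ for every $\gamma\in\Gamma$. Let $P_\gamma$ be the projection onto $U$ along $C^\gamma$.

A mode of $a\in V_\alpha$ maps $U$ into $U$ and $C^\gamma$ into $C^{\gamma+\alpha}$. Therefore
$$
a(n)P_\gamma=P_{\gamma+\alpha}\,a(n). \tag{8}
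$$

Choose a set $R$ of representatives for $\mathfrak h^\sigma/\bar L$, and put $\Gamma_\xi=\{\gamma\in\Gamma:\xi-\bar\gamma\in R\}$. This is a coset of $T$, and $\Gamma_{\xi+\bar\alpha}=\Gamma_\xi+\alpha$. Define $P:M\to U$ by
$$
Pw=\frac1{|T|}\sum_{\gamma\in\Gamma_\xi}P_\gamma w\qquad(w\in M_\xi).
$$
Then $P$ is the identity on $U$. By (6) and (8) it commutes with all modes, so $\ker P$ is a $V$-submodule complementary to $U$.

Thus every submodule of $M$ is a direct summand. As for modules over any ring, $M$ is a direct sum of simple modules.

**A given weight occurs in at most $|T|$ simple modules.** Let $S_1,\dots,S_k\in\mathcal O_g$ be pairwise non-isomorphic simple modules having $\xi$ as a weight. Each contains a copy of $F_\xi$. Let $W$ be a diagonal copy of $F_\xi$ in $M=S_1\oplus\dots\oplus S_k$.

The $V$-submodule $\sum_{\gamma\in\Gamma}W^\gamma$ projects nontrivially to every $S_i$. Since the $S_i$ are simple and pairwise non-isomorphic, it equals $M$. By (6),
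$$
M_\xi=\sum_{\gamma\in T}W^\gamma .
$$
Each $W^\gamma$ is irreducible, so $M_\xi$ has length at most $|T|$ over $\hat{\mathfrak h}$. Its length is at least $k$, so $k\le|T|$.

**The weights lie in at most $d$ cosets of $\bar L$.** Let $\xi$ be a weight of a module in $\mathcal O_g$, and let $u\neq0$ be a vacuum vector of weight $\xi$. For $\alpha\in L^\sigma$ we have $ge^\alpha=\varphi(\alpha)e^\alpha$. By Lemma 4 and the twisting condition,
$$
X_\alpha(z)u=z^r\big(v+O(z)\big),\qquad v\neq0,\qquad e^{2\pi ir}=\varphi(\alpha)^{-1}.
$$
Apply (5) to $u$ and take the coefficient of $z^r$. This gives $rv=(\alpha|\xi)v$, so
$$
e^{2\pi i(\alpha|\xi)}=\varphi(\alpha)^{-1}\qquad\text{for all }\alpha\in L^\sigma .
$$
The right side does not depend on the module. Hence all weights of all modules in $\mathcal O_g$ lie in a single coset of $(L^\sigma)^*$, which is a union of $d$ cosets $\xi_1+\bar L,\dots,\xi_d+\bar L$.

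By Lemma 4 and (6), the set of weights of a module is stable under translation by $\bar L$. So every simple module in $\mathcal O_g$ has one of $\xi_1,\dots,\xi_d$ as a weight, and there are at most $d\,|T|$ such modules up to isomorphism. ∎

*Remarks.* For $g=1$ the bound is $|L^*/L|$, which for even $L$ is the exact number [D1].

If modules are required to be $\mathbb Z/2$-graded and morphisms to be even, the same proof applies to graded subspaces. Each $F_\xi$ then comes in two parities, so the bound doubles.

## 5. Proof of Theorem 2

Let $M$ be any module. Since $e^\alpha$ is an eigenvector of $g^p$, the exponents of $X_\alpha(z)$ lie in one coset of $\frac1p\mathbb Z$. For $u\neq0$, the series $X_\alpha(z)u$ is nonzero by Lemma 4. Let $r_\alpha(u)$ be its lowest exponent, and put $\nu_\alpha(u)=\operatorname{Re}r_\alpha(u)$. Set $\nu_\alpha(0)=\infty$.

**Lemma 5.** *Let $\alpha\in L$ and $0\neq u\in M$.*

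(a) *$\nu_\alpha(h(n)u)\ge\nu_\alpha(u)$ for all $h\in\mathfrak h$ and $n\ge0$.*

(b) *$\nu_\alpha(u)+\nu_{-\alpha}(u)$ is bounded above independently of $u$.*

(c) *If $0<k\in\frac1p\mathbb Z$ and $\alpha(n)u=0$ for all $n>k$, then $\nu_\alpha(\alpha(k)u)>\nu_\alpha(u)$.*

(d) *If $u$ is a vacuum vector and $\alpha\in L^\sigma$, then $\nu_\alpha\big((\alpha(0)-r_\alpha(u))u\big)>\nu_\alpha(u)$.*

*Proof.* Part (a) follows from (4).

For (b), take $a=e^\alpha$, $b=e^{-\alpha}$ and $w=u$ in (2). The two expressions for $\Phi$ show that each of its monomials $y^rz^s$ has $\operatorname{Re}r\ge\nu_\alpha(u)$ and $\operatorname{Re}s\ge\nu_{-\alpha}(u)$. By (3), the coefficient of $x^{N-(\alpha|\alpha)}z^0$ in $\Phi(z+x,z)$ is a nonzero multiple of $u$. So $\Phi$ has a monomial of total degree $N-(\alpha|\alpha)$, and
$$
\nu_\alpha(u)+\nu_{-\alpha}(u)\le N-(\alpha|\alpha).
$$

For (c), put $r=r_\alpha(u)$, apply (5) to $u$, and take the coefficient of $z^{r-k}$. By (a), the only possible contribution is the coefficient of $z^r$ in $X_\alpha(z)\alpha(k)u$. That coefficient therefore vanishes, and by (a) so do all lower ones.

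For (d), take the coefficient of $z^r$ instead. It shows that the coefficient of $z^r$ in $X_\alpha(z)(\alpha(0)-r)u$ vanishes, and again (a) handles the lower ones. ∎

**Step 1: every nonzero module has a nonzero vacuum vector.** Let $\nu=\sum_\alpha(\nu_\alpha+\nu_{-\alpha})$, summed over a basis of $L$. On $M\setminus\{0\}$ this function takes values in a coset of $\frac1p\mathbb Z$ and is bounded above by (b). So it attains its maximum at some $u$.

If $u$ is not a vacuum vector, then for some basis vector $\alpha$ there is a largest $k>0$ with $\alpha(k)u\neq0$. By (a) and (c), $\nu(\alpha(k)u)>\nu(u)$, a contradiction.

**Step 2: the positive modes act locally nilpotently.** Let $M'$ consist of the vectors killed by all sufficiently long products of modes $h(n)$ with $n>0$. By (4), it is an $\hat{\mathfrak h}$-submodule.

Suppose that all such products of length $\ell$ kill $u$, and apply a product of length $j$ to $X_\alpha(z)u$. By (4), the result is a linear combination of series $z^sX_\alpha(z)Qu$, where $Q$ is a subproduct of length less than $\ell$ and $s\ge(j-\ell)/p$. By (a), all its exponents have real part at least $\nu_\alpha(u)+(j-\ell)/p$. So each coefficient of $X_\alpha(z)u$ lies in $M'$. By (7), $M'$ is a $V$-submodule.

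If $M'\neq M$, Step 1 gives a nonzero vacuum vector $u+M'$ in $M/M'$. The vectors $h(n)u$ with $n>0$ span a finite-dimensional subspace of $M'$. Hence $u\in M'$, a contradiction.

**Step 3: the space $\Omega$ of vacuum vectors generates $M$ over $\hat{\mathfrak h}$.** This is the usual algebraic Stone–von Neumann argument. Choose bases $(\partial_i)$ of the positive modes and $(q_i)$ of the negative modes, each element of the form $h(n)$, with $[\partial_i,q_j]=\delta_{ij}$. In multi-index notation, put
$$
\Pi=\sum_I\frac{(-q)^I\partial^I}{I!}.
$$
This sum is finite on each vector, by Step 2 and because almost all $\partial_i$ kill a given vector. The commutation relations give $\partial_i\Pi=0$, so $\Pi M\subset\Omega$. The binomial theorem gives $u=\sum_I q^I\,\Pi\,\partial^Iu/I!$ for every $u\in M$, which proves the claim.

**Step 4: the zero modes are diagonalizable on $\Omega$.** Let $\alpha\in L^\sigma$ and $u_0\in\Omega$. As long as $u_i\neq0$, put
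$$
r_i=r_\alpha(u_i),\qquad u_{i+1}=(\alpha(0)-r_i)u_i\in\Omega .
$$
At each step $\nu_\alpha$ increases by at least $1/p$, by (d), while $\nu_{-\alpha}$ does not decrease, by (a). By (b), the sequence reaches $0$. Thus $\prod_i(\alpha(0)-r_i)u_0=0$ with the $r_i$ distinct, and $\alpha(0)$ is diagonalizable on $\Omega$.

The zero modes commute and $L^\sigma$ spans $\mathfrak h^\sigma$, so $\Omega$ is spanned by weight vectors. By Step 3, $M$ is a sum of Fock modules, and hence a direct sum of them. ∎
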